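# The exact order of one-scale H-distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonić and Erceg showed that one-scale H-distributions of $L^p$–$L^q$ sequences on $\mathbb R^d$ have order at most $d(\lfloor d/2\rfloor+3)$ in the frequency variable. We find the optimal order for all $d,p,q$, and we characterise the distributions that occur. The borderline case requires a weak type estimate for Hörmander multipliers on the critical line. We prove this estimate, answering a question of Grafakos, He, Honzík and Nguyen.

## 1. Introduction

### Setting

Let $K=\mathrm K_{0,\infty}(\mathbb R^d)$ be the compact manifold with boundary obtained from $\mathbb R^d\setminus\{0\}$ by adding a sphere at $0$ and a sphere at $\infty$. The boundary charts are $(|\xi|,\xi/|\xi|)$ and $(1/|\xi|,\xi/|\xi|)$. Write
$$\mathcal E=C^\infty(K),\qquad \hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx,\qquad A_\psi f=(\psi\hat f)^\vee,\qquad (f,g)=\int f\bar g .$$
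Fix a nonempty open set $\Omega\subset\mathbb R^d$, a sequence $\omega_n\to0^+$, and exponents $1<p<\infty$ and $p'\le q\le\infty$. Let $\mathcal D'_{l,k}$ be the space of distributions on $\Omega\times K$ of order at most $l$ in $x$ and at most $k$ in $\xi$. In particular, $\mathcal D'_{0,k}$ is the dual of $C_c(\Omega;C^k(K))$.

A pair of sequences is *admissible* if $u_n\rightharpoonup0$ in $L^p_{\rm loc}(\Omega)$ and $(v_n)$ is bounded in $L^q_{\rm loc}(\Omega)$. It *generates* the one-scale H-distribution $\nu\in\mathcal D'_{0,\infty}$ if
$$\lim_{n}\big(A_{\psi(\omega_n\cdot)}(\varphi_1u_n),\varphi_2v_n\big)=\langle\nu,\varphi_1\bar\varphi_2\otimes\psi\rangle\tag{1}$$
for all $\varphi_1,\varphi_2\in C_c(\Omega)$ and $\psi\in\mathcal E$. Restricting $\nu$ to symbols homogeneous of degree $0$ gives the H-distribution of Antonić and Mitrović [AM]. Restricting it to Schwartz symbols gives the semiclassical distribution of [AE].

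### Known results

The main theorem of Antonić and Erceg is the following.

**Theorem** [AE, Theorem 4.1]. *Every admissible pair has a subsequence that generates some $\nu\in\mathcal D'_{0,\kappa}$, where $\kappa=d(\lfloor d/2\rfloor+3)$.*

They note that also $\nu\in\mathcal D'_{2d,\lfloor d/2\rfloor+1}$, and that in the $L^2$ setting $\nu$ is a measure. Their proof uses the kernel theorem of [AEM], where it is also shown that H-distributions need not be measures.

More is known for homogeneous symbols when $1/r:=1/p+1/q<1$. The H-distribution then extends to the Bochner space $L^{r'}(\mathbb R^d;C^d(S^{d-1}))$; see Lazar–Mitrović [LM], Mišur–Mitrović [MM] and [EKM, Theorem A.8]. I know of no earlier determination of the optimal order when $\min(p,q)<2$.

### New results

Put
$$\frac1r=\frac1p+\frac1q,\qquad a=\min\{p,q,2\},\qquad \sigma=d\Big(\frac1a-\frac12\Big),$$
$$\kappa_*=\begin{cases}\lfloor\sigma\rfloor+1&\text{if } q=p'\ne2,\\ \lceil\sigma\rceil&\text{otherwise.}\end{cases}$$

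**Theorem A (exact order).**

1. *Every admissible pair has a subsequence that generates some $\nu\in\mathcal D'_{0,\kappa_*}$, and (1) then holds for all $\psi\in C^{\kappa_*}(K)$. If $q>p'$, then moreover $|\langle\nu,\Psi\rangle|\le C_F\|\Psi\|_{L^{r'}(F;C^{\kappa_*}(K))}$ for compact $F\subset\Omega$ and test functions $\Psi$ supported in $F\times K$.*
2. *If $\kappa_*\ge1$, some admissible pair generates $dx\otimes\ell$, where $\ell$ has order exactly $\kappa_*$. So this distribution lies in $\mathcal D'_{l,\kappa_*-1}$ for no $l\le\infty$. One can choose $\ell$ so that its restriction to $C_c^\infty(\mathbb R^d\setminus\{0\})$ and, if $d\ge2$, its restriction to homogeneous symbols also have order exactly $\kappa_*$.*

Thus $\kappa_*$ is also the optimal order for semiclassical distributions and, if $d\ge2$, for H-distributions.

For $d=2$ the order drops from $8$ to at most $1$, and for $d=3$ from $12$ to at most $2$. The two formulas for $\kappa_*$ differ when $\sigma$ is a positive integer. For example, if $d=3$ and $p=6/5$, the optimal order is $2$ for $q=6$ and $1$ for every $q\in(6,\infty]$.

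To describe which distributions occur, define
$$N(\psi)=\begin{cases}\|\psi\|_\infty&\text{if }a=2,\\ \|A_\psi\|_{L^a\to L^a}&\text{if }a<2,\ q=p',\\ \|A_\psi\|_{L^a\to L^{a,\infty}}&\text{if }a<2,\ q>p'.\end{cases}$$
Here weak $L^a$ carries the norm $\sup_E|E|^{1/a-1}\int_E|f|$. Let $X$ be the normed space $(\mathcal E,N)$.

**Theorem B (characterisation).** *A distribution $\nu$ is generated by an admissible pair if and only if*
$$\langle\nu,\Psi\rangle=\int_\Omega\langle\nu_x,\Psi(x,\cdot)\rangle\,d\lambda(x),\tag{2}$$
*where $x\mapsto\nu_x$ is a weak\* measurable map into the unit ball of $X^*$, and*

- *if $q=p'$, $\lambda$ is a positive Radon measure on $\Omega$;*
- *if $q>p'$, $\lambda=h\,dx$ with $0\le h\in L^r_{\rm loc}(\Omega)$.*

Finally, fix a radial $\phi\in C_c^\infty(\{|\xi|<2\})$ with $\phi=1$ for $|\xi|\le1$. Put $\beta=\phi-\phi(2\,\cdot)$, and let $L^\rho_\sigma$ denote the Bessel potential space.

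**Theorem C (endpoint multiplier theorem).** *Let $1<a<2$, $\sigma=d(1/a-1/2)$ and $d/\sigma<\rho<\infty$. Then*
$$\|A_m\|_{L^a\to L^{a,\infty}}\le C\sup_{j\in\mathbb Z}\|\beta\,m(2^j\cdot)\|_{L^\rho_\sigma}.$$

With smoothness strictly greater than $\sigma$, boundedness on $L^a$ is due to Calderón and Torchinsky [CT]. At smoothness $\sigma$, Seeger proved endpoint bounds under Besov conditions with summation index $1$; see the accounts in [GHHN] and [Sl]. Those conditions do not follow from $C^\sigma$ regularity. Grafakos, He, Honzík and Nguyen [GHHN, §4] left open whether boundedness into $L^a$, or even into weak $L^a$, holds under the Sobolev condition. Slavíková [Sl] disproved the first. Theorem C proves the second.

Below, $\mathcal M$ is the Hardy–Littlewood maximal operator. Dyadic cubes are half-open, and $cQ$ is the closed concentric dilate of $Q$. We use standard Littlewood–Paley theory, interpolation and Mihlin's theorem as in [Gr].

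## 2. Proof of Theorem C

We follow the $L^2$ version of the Calderón–Zygmund method, due to Fefferman [F] and Christ [Ch]. The main point is the next lemma, which sums over all spatial scales of a kernel without loss.

**Lemma 1.** *Fix $\tau\in(d/\sigma,\rho)$ and define $t\in(a,2)$ by $1/t=1/2+1/\tau$. Let $\mu$ be supported in $\{|\xi|\le2\}$ with $\|\mu\|_{L^\rho_\sigma}\le1$, and put $k=\check\mu$. Let $P$ range over a finite set of dyadic cubes with side lengths $2^{i(P)}\ge1$. Let $g_P$ be bounded and supported in $3P$. Then*
$$\Big\|\sum_P\big[k\,(1-\phi(2^{-i(P)}\cdot))\big]*g_P\Big\|_2^2\lesssim\sum_P2^{-2\sigma i(P)}\|g_P\|_t^2 .$$

*Proof.* Put $k_l=k\,\beta(2^{-l}\cdot)$. Let $\mathscr D_l$ be the set of dyadic cubes of side $2^l$, and put $G_Q=\sum_{P\subsetneq Q}g_P$. The function to be estimated is
$$R=\sum_{l\ge1}\sum_{Q\in\mathscr D_l}k_l*G_Q .$$
The series converges in $L^2$, since $k\in L^2$ and $g_P\in L^1$. Define
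$$S=\Big(\sum_{l\ge1}2^{2l\sigma}|\hat k_l|^2\Big)^{1/2},\qquad H=\Big(\sum_{l\ge1}2^{-2l\sigma}\sum_{Q\in\mathscr D_l}|\hat G_Q|^2\Big)^{1/2}.$$

The functions $\hat k_l$ are the Littlewood–Paley pieces of $\mu$, so $\|S\|_\rho\lesssim1$. Since $\mu$ is supported in a fixed ball and $\rho>2$, also $\|S\|_2\lesssim\|\mu\|_{L^2_\sigma}\lesssim1$. As $2<\tau<\rho$, it follows that
$$\|S\|_{L^{\tau,1}}\lesssim1.\tag{3}$$

Choose a real $\theta\in C_c^\infty$ equal to $1$ on $7Q_0$, where $Q_0=[0,1)^d$. For $Q=2^l(n+Q_0)$ put $\theta_Q(x)=\theta(2^{-l}x-n)$. For Schwartz $h$,
$$\widehat{\theta_Qh}(\xi)=\int\hat\theta(\eta)\,\hat h(\xi-2^{-l}\eta)\,e^{-2\pi in\cdot\eta}\,d\eta .$$
Periodise in $\eta$, and apply Parseval's identity and the Cauchy–Schwarz inequality. This gives the classical pointwise bound for equally spaced square functions (cf. [RdF]):
$$\sum_{Q\in\mathscr D_l}|\widehat{\theta_Qh}(\xi)|^2\lesssim\int|\hat\theta(\eta)|\,|\hat h(\xi-2^{-l}\eta)|^2\,d\eta\lesssim\mathcal M(|\hat h|^2)(\xi)=:W(\xi)^2 .$$
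By the weak $(1,1)$ inequality, $\|W\|_{L^{2,\infty}}\lesssim\|h\|_2$.

For $Q\in\mathscr D_l$, the function $k_l*G_Q$ is supported in $7Q$, where $\theta_Q=1$. Use Plancherel's theorem, and then Cauchy–Schwarz first in $Q$ and then in $l$:
$$|(R,h)|\le\sum_l\sum_{Q\in\mathscr D_l}\int|\hat k_l|\,|\hat G_Q|\,|\widehat{\theta_Qh}|\lesssim\int SHW .$$
Since $1/\tau+1/t'+1/2=1$, Hölder's inequality in Lorentz spaces and (3) give $\|R\|_2\lesssim\|H\|_{t'}$. By the triangle inequality in $L^{t'/2}$ and the Hausdorff–Young inequality,
$$\|R\|_2^2\lesssim\sum_{l\ge1}2^{-2l\sigma}\sum_{Q\in\mathscr D_l}\|G_Q\|_t^2.\tag{4}$$

A cube $Q\in\mathscr D_l$ contains at most $2^{(l-i)d}$ cubes $P$ with $i(P)=i$, and their triples have bounded overlap. Hölder's inequality therefore gives
$$\Big\|\sum_{P\subset Q,\ i(P)=i}g_P\Big\|_t\lesssim2^{(l-i)d/\tau}\Big(\sum_{P\subset Q,\ i(P)=i}\|g_P\|_t^2\Big)^{1/2}.$$
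Put $c_i^2=2^{-2\sigma i}\sum_{i(P)=i}\|g_P\|_t^2$. Then
$$2^{-l\sigma}\Big(\sum_{Q\in\mathscr D_l}\|G_Q\|_t^2\Big)^{1/2}\lesssim\sum_{i<l}2^{-(l-i)(\sigma-d/\tau)}c_i .$$
Since $\sigma>d/\tau$, Young's inequality for sequences bounds the right side of (4) by $C\sum_ic_i^2$. ∎

*Proof of Theorem C.* Normalise the supremum to be $1$. Then $\|m\|_\infty\lesssim1$ by Sobolev embedding. By homogeneity and density it suffices to prove
$$|\{|A_mf|>2\}|\lesssim\|f\|_a^a$$
when $f$ is a finite linear combination of indicators of dyadic cubes.

Let $P$ range over the maximal dyadic cubes with $\int_P|f|^a>|P|$. There are finitely many. Write $2^{L(P)}$ for the side of $P$, and put $b_P=f1_P$ and $g=f-\sum b_P$. Then
$$|g|\le1,\qquad\|g\|_2^2\le\|f\|_a^a,\qquad\|b_P\|_a^a\le2^d|P|,\qquad\sum_P|P|\le\|f\|_a^a .$$

*Low frequencies.* Let $b_P^0=A_{\phi(2^{L(P)}\cdot)}b_P$. For $h\in L^2$,
$$|(b_P^0,h)|\lesssim\|b_P\|_1\inf_P\mathcal Mh\lesssim\int_P\mathcal Mh .$$
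The cubes are disjoint, so $\|\sum b_P^0\|_2^2\lesssim\sum|P|$. Hence
$$\Big\|A_m\Big(g+\sum_Pb_P^0\Big)\Big\|_2^2\lesssim\|f\|_a^a.\tag{5}$$

*High frequencies.* Choose $\gamma\in C_c^\infty(\{|x|<1/2\})$ with $\int\gamma=0$ and $\hat\gamma\ne0$ on $\{1/2\le|\xi|\le2\}$. The Laplacian of a sufficiently concentrated bump will do. Put
$$\gamma_j=2^{jd}\gamma(2^j\cdot),\qquad\mu_j=\frac{\beta\,m(2^j\cdot)}{\hat\gamma^{3}},\qquad k^j=2^{jd}\check\mu_j(2^j\cdot),\qquad g_{P,j}=\gamma_j*\gamma_j*b_P .$$
Then $\|\mu_j\|_{L^\rho_\sigma}\lesssim1$ and, with convergence in $L^2$,
$$A_m(b_P-b_P^0)=\sum_{j>-L(P)}\gamma_j*k^j*g_{P,j}.$$
For $j>-L(P)$, the function $g_{P,j}$ is supported in $3P$. Hence $\gamma_j*[k^j\phi(2^{-L(P)}\cdot)]*g_{P,j}$ is supported in $9P$. Outside $\bigcup9P$ we therefore have
$$\sum_PA_m(b_P-b_P^0)=\sum_j\gamma_j*R_j,\qquad R_j=\sum_{P:\,L(P)>-j}\big[k^j(1-\phi(2^{-L(P)}\cdot))\big]*g_{P,j}.$$

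Apply Lemma 1 to $\mu_j$, the cubes $\{2^jx:x\in P\}$ and the functions $g_{P,j}(2^{-j}\cdot)$. This gives
$$2^{jd}\|R_j\|_2^2\lesssim\sum_P2^{-2\sigma(j+L(P))}\,2^{2jd/t}\|g_{P,j}\|_t^2 .$$
By Young's inequality, $\|g_{P,j}\|_t\lesssim2^{jd(1/a-1/t)}\|\gamma_j*b_P\|_a$. Since $2\sigma=2d/a-d$, the powers of $2^j$ cancel:
$$\|R_j\|_2^2\lesssim\sum_P|P|^{1-2/a}\|\gamma_j*b_P\|_a^2 .$$
As $a<2$, Minkowski's inequality and the Littlewood–Paley inequality give
$$\sum_j\|\gamma_j*b_P\|_a^2\le\Big\|\Big(\sum_j|\gamma_j*b_P|^2\Big)^{1/2}\Big\|_a^2\lesssim|P|^{2/a}.$$
Finally, $\sum_j|\hat\gamma(2^{-j}\xi)|^2\lesssim1$, so
$$\Big\|\sum_j\gamma_j*R_j\Big\|_2^2\lesssim\sum_j\|R_j\|_2^2\lesssim\sum_P|P|\le\|f\|_a^a.\tag{6}$$
The theorem follows from (5), (6), Chebyshev's inequality and $|\bigcup9P|\le9^d\|f\|_a^a$. ∎

## 3. Two bounds involving $N$

The norm $N$ is invariant under dilations of $\psi$. Also $N(\bar\psi)=N(\psi)$, because the map $f\mapsto\overline{f(-\cdot)}$ conjugates $A_\psi$ to $A_{\bar\psi}$. If $q=p'$, duality gives $N(\psi)=\|A_\psi\|_{L^p\to L^p}$.

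**Lemma 2.** *$N(\psi)\lesssim\|\psi\|_{C^{\kappa_*}(K)}$ for all $\psi\in C^{\kappa_*}(K)$.*

*Proof.* This is trivial if $a=2$, so let $a<2$. In polar coordinates $\xi=\varrho\vartheta$, the field $|\xi|\partial_j$ is $\vartheta_j\varrho\partial_\varrho$ plus a vector field on the sphere. The field $\varrho\partial_\varrho$ only changes sign under $\varrho\mapsto1/\varrho$. By induction, $|\xi|^{|\alpha|}\partial^\alpha$ is a differential operator of order $|\alpha|$ with smooth coefficients on $K$. Hence
$$\sup_j\|\beta\,\psi(2^j\cdot)\|_{L^\rho_s}\lesssim\|\psi\|_{C^{\kappa_*}(K)}\qquad(0\le s\le\kappa_*,\ 1<\rho<\infty).$$

If $\kappa_*=\sigma$, then $q>p'$, and Theorem C gives the claim. If $\kappa_*>\sigma$, apply Theorem C with an exponent $a_0\in(1,a)$ such that $d(1/a_0-1/2)\le\kappa_*$. Interpolation with the $L^2$ bound then gives boundedness on $L^a$. (This second case also follows from [CT].) ∎

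**Lemma 3.** *Let $\psi$ be bounded with $N(\psi)<\infty$. If $f\in L^p$ and $g\in L^q$ vanish outside a set $E$ of finite measure, then*
$$|(A_\psi f,g)|\lesssim N(\psi)\,|E|^{1-1/r}\|f\|_p\|g\|_q .$$

*Proof.* If $a=2$ or $q=p'$, this follows from Hölder's inequality. Let $q>p'$ and $a<2$. If $a=p$, then $q'<p$, and we use
$$\|A_\psi f\|_{L^{q'}(E)}\lesssim|E|^{1/q'-1/p}\|A_\psi f\|_{L^{p,\infty}} .$$
If $a=q$, apply the same argument to $(f,A_{\bar\psi}g)$ for bounded $g$. The resulting bound shows that $A_\psi f\in L^{q'}(E)$, so it extends to all $g$. ∎

## 4. Periodic profiles

Write $e_\xi(y)=e^{2\pi i\xi\cdot y}$. For trigonometric polynomials $U=\sum U_\xi e_\xi$ and $V=\sum V_\xi e_\xi$ with $U_0=0$, put
$$b_{U,V}(\psi)=\sum_{\xi\ne0}\psi(\xi)U_\xi\overline{V_\xi}.$$
For $f,g\in L^2$ and $\psi\in\mathcal E$,
$$\lim_n\big(A_{\psi(\omega_n\cdot)}[f\,U(\cdot/\omega_n)],\ g\,V(\cdot/\omega_n)\big)=b_{U,V}(\psi)\,(f,g).\tag{7}$$
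Indeed, $A_{\psi(\omega_n\cdot)}(fe_{\xi/\omega_n})=e_{\xi/\omega_n}A_{\psi(\xi+\omega_n\cdot)}f$, and $A_{\psi(\xi+\omega_n\cdot)}f\to\psi(\xi)f$ in $L^2$ for $\xi\ne0$. Terms with unequal frequencies vanish in the limit by the Riemann–Lebesgue lemma.

Norms of periodic functions will be taken with respect to the probability Haar measure on $\mathbb T_L=\mathbb R^d/L\mathbb Z^d$. Let $\mathcal B$ be the set of all $b_{U,V}$ such that $U,V$ are trigonometric polynomials on some $\mathbb T_L$ with
$$U_0=0,\qquad\|U\|_p\le1,\qquad\|V\|_q\le1 .$$
This set is invariant under multiplication by scalars of modulus at most $1$. Put $N_{\rm per}(\psi)=\sup_{b\in\mathcal B}|b(\psi)|$.

**Lemma 4.** *There are constants $c,C>0$ such that $cN(\psi)\le N_{\rm per}(\psi)\le CN(\psi)$ for all $\psi\in\mathcal E$.*

The lower bound combines transference, as in de Leeuw [dL], with Stein's random translation argument [St1].

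*Proof.* The upper bound follows from Lemma 3 and (7), with $f=g$ the indicator of a unit cube. If $a=2$, the lower bound follows by taking $U=V=e_\xi$ with $\xi\in\mathbb Q^d\setminus\{0\}$.

Let $a<2$. For $U_0=0$ write $T_\psi U=\sum\psi(\xi)U_\xi e_\xi$. By duality and Fejér approximation,
$$\|T_\psi U\|_{q'}\le N_{\rm per}(\psi)\|U\|_p .\tag{8}$$
Let $\hat f\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Such functions $f$ are dense in $L^s$ for $1<s<\infty$. The periodisation $f_L=\sum_{z\in\mathbb Z^d}f(\cdot+Lz)$ is a trigonometric polynomial of mean zero, and $T_\psi f_L=(A_\psi f)_L$. As $L\to\infty$, we have $f_L\to f$ locally uniformly and $L^{d/s}\|f_L\|_s\to\|f\|_s$. The same holds for the Schwartz function $A_\psi f$. If $q=p'$, the lower bound now follows from (8).

Suppose $q>p'$. Put $\psi^*=\psi$ if $a=p$, and $\psi^*=\bar\psi$ if $a=q$. Every trigonometric polynomial $Z$ of mean zero on $\mathbb T_L$ satisfies
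$$\|T_{\psi^*}Z\|_1\le2N_{\rm per}(\psi)\|Z\|_a.\tag{9}$$
For $a=p$ this follows from (8). For $a=q$, take $V=Z$ and $U=U'-U'_0$, where $U'$ ranges over trigonometric polynomials with $\|U'\|_\infty\le1$.

Let $\alpha>0$, and suppose that the bounded set $E=\{|A_{\psi^*}f|>\alpha\}$ has positive measure. For large $L$ we have $|T_{\psi^*}f_L|>\alpha/2$ on a subset of $\mathbb T_L$ of measure at least $\delta=|E|/L^d\le1$. Put $M=\lceil1/\delta\rceil$ and
$$Z=\sum_{i=1}^M\varepsilon_if_L(\cdot-y_i),$$
with independent uniform signs $\varepsilon_i$ and independent uniform points $y_i\in\mathbb T_L$.

For complex numbers $z_i$ we have $\mathbb E|\sum\varepsilon_iz_i|\ge\max|z_i|$. Since $a\le2$, we also have $\mathbb E|\sum\varepsilon_iz_i|^a\le\sum|z_i|^a$. Hence
$$\mathbb E\|T_{\psi^*}Z\|_1\ge\frac\alpha2\big(1-(1-\delta)^M\big)\ge\frac\alpha4,\qquad\mathbb E\|Z\|_a\le(2/\delta)^{1/a}\|f_L\|_a .$$
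Insert these bounds in (9) and let $L\to\infty$. We obtain $\alpha|E|^{1/a}\le16N_{\rm per}(\psi)\|f\|_a$. Thus $N(\psi)=N(\psi^*)\lesssim N_{\rm per}(\psi)$. ∎

## 5. Proof of Theorem B

Fix a countable $\mathbb Q[i]$-linear subspace $\{\psi_1,\psi_2,\dots\}$ that is dense in the Fréchet space $\mathcal E$. By Lemma 2 it is dense in $X$.

### Necessity

As in the Bochner space extensions cited in the introduction, the idea is to use the locality of (1) in $x$.

Let $(u_n,v_n)$ generate $\nu$. For $\psi\in\mathcal E$, let $\nu^\psi$ be the Radon measure $\varphi\mapsto\langle\nu,\varphi\otimes\psi\rangle$. We claim that there is a measure $\lambda$ of the stated kind with
$$|\nu^\psi|\le N(\psi)\,\lambda\qquad\text{for all }\psi\in\mathcal E.\tag{10}$$

First let $q<\infty$. Pass to a subsequence along which $|u_n|^p\,dx\to\mu_u$ and $|v_n|^q\,dx\to\mu_v$ vaguely. Let $O\Subset\Omega$ be open, and let $\varphi_1\in C_c(O)$ with $|\varphi_1|\le1$. Choose $\varphi_2\in C_c(O)$ with $0\le\varphi_2\le1$ and $\varphi_2=1$ on $\operatorname{supp}\varphi_1$. Apply Lemma 3 in (1), and take the supremum over $\varphi_1$:
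$$|\nu^\psi|(O)\le CN(\psi)\,|O|^{1-1/r}\mu_u(O)^{1/p}\mu_v(O)^{1/q}.\tag{11}$$

If $r=1$, outer regularity gives (10) with $\lambda=C(\mu_u+\mu_v)$.

If $r>1$, (11) shows that $\nu^\psi$ is absolutely continuous. Let $h_u,h_v\in L^1_{\rm loc}$ be the densities of the absolutely continuous parts of $\mu_u,\mu_v$. Divide (11) by $|O|$ and let $O$ be a ball shrinking to a point. This gives (10) with $\lambda=h\,dx$, where
$$h=Ch_u^{1/p}h_v^{1/q}\in L^r_{\rm loc}.$$

For $q=\infty$ the same argument works with $\mu_v(O)^{1/q}$ replaced by $\sup_n\|v_n\|_{L^\infty(O)}$. Then $h_v^{1/q}$ is replaced by the locally bounded, upper semicontinuous function $x\mapsto\lim_{\epsilon\to0}\sup_n\|v_n\|_{L^\infty(B(x,\epsilon))}$. This proves (10).

Outside one $\lambda$-null set, the map $\psi_k\mapsto(d\nu^{\psi_k}/d\lambda)(x)$ is $\mathbb Q[i]$-linear and bounded by $N$. It therefore extends to some $\nu_x\in X^*$ of norm at most $1$. Put $\nu_x=0$ on the null set. By (10) and density, $x\mapsto\nu_x$ is weak\* measurable and (2) holds for all tensor products $\varphi\otimes\psi$. By Lemma 2, the right side of (2) belongs to $\mathcal D'_{0,\kappa_*}$. Tensor products span a dense subspace of the test functions, so (2) holds in general.

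### Sufficiency

Let $\nu$ be given by (2), and let $c$ be the constant of Lemma 4.

*Step 1: approximation on a grid.* For $J\in\mathbb N$, let $\mathcal Q_J$ be the finite set of dyadic cubes of side $2^{-J}$ whose closures lie in $\Omega\cap B(0,J)$. For $Q\in\mathcal Q_J$ put
$$h_Q=\frac{\lambda(Q)}{|Q|},\qquad\ell_Q=\frac1{\lambda(Q)}\int_Q\nu_x\,d\lambda(x),$$
with $\ell_Q=0$ if $\lambda(Q)=0$.

By Lemma 4, $|c\,\ell_Q(\psi)|\le\sup_{b\in\mathcal B}|b(\psi)|$ for all $\psi\in\mathcal E$. By the separation theorem in $\mathbb C^J$, the vector $(c\,\ell_Q(\psi_k))_{k\le J}$ lies in the closed convex hull of $\{(b(\psi_k))_{k\le J}:b\in\mathcal B\}$. So there are finitely many weights $t_{Q,i}>0$ with sum $1$, and functionals $b_{Q,i}=b_{U_{Q,i},V_{Q,i}}\in\mathcal B$, such that
$$\Big|c^{-1}\sum_it_{Q,i}\,b_{Q,i}(\psi_k)-\ell_Q(\psi_k)\Big|\le\frac1J\qquad(k\le J).\tag{12}$$
Cut $Q$ into boxes $Q_i$ with $|Q_i|=t_{Q,i}|Q|$, and set
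$$\nu^J=c^{-1}\sum_{Q,i}h_Q1_{Q_i}\,dx\otimes b_{Q,i}.$$

Fix $\varphi\in C_c(\Omega)$ and $k$. For large $J$, the cubes of $\mathcal Q_J$ cover $\operatorname{supp}\varphi$, and those that meet it lie in a fixed compact set $F\subset\Omega$. Replace $\varphi$ on each cube by its value at the centre. Then (12) and the upper bound in Lemma 4 give
$$|\langle\nu^J-\nu,\varphi\otimes\psi_k\rangle|\le\lambda(F)\Big(CN(\psi_k)\max_{Q\in\mathcal Q_J}\operatorname{osc}_Q\varphi+\frac{\|\varphi\|_\infty}J\Big)\longrightarrow0.\tag{13}$$

*Step 2: generating $\nu^J$.* Define
$$u_n^J=\sum_{Q,i}h_Q^{r/p}\,1_{Q_i}U_{Q,i}(\cdot/\omega_n),\qquad v_n^J=c^{-1}\sum_{Q,i}h_Q^{r/q}\,1_{Q_i}V_{Q,i}(\cdot/\omega_n),$$
where $h_Q^{r/q}=1$ if $q=\infty$. For fixed $J$ we have $u_n^J\rightharpoonup0$. By (7), the disjointness of the boxes and the identity $r/p+r/q=1$, this pair generates $\nu^J$.

By periodic averaging, for all large $n$ and all $Q\in\mathcal Q_J$,
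$$\int_Q|u_n^J|^p\le2h_Q^r|Q|,\qquad\int_Q|c\,v_n^J|^q\le2h_Q^r|Q|.\tag{14}$$
For $q=\infty$, the second inequality is to be read as $|c\,v_n^J|\le1$.

*Step 3: a diagonal sequence.* Choose $\varphi^1,\varphi^2,\ldots\in C_c(\Omega)$ so that every element of $C_c(\Omega)$ is a uniform limit of members of this family with supports in a common compact subset of $\Omega$. Choose $n_1<n_2<\cdots$ so that for $n\ge n_J$ the bounds (14) hold and, for all $i,j,k\le J$,
$$|(u_n^J,\varphi^i)|\le\frac1J,\qquad\Big|\big(A_{\psi_k(\omega_n\cdot)}(\varphi^iu_n^J),\varphi^jv_n^J\big)-\langle\nu^J,\varphi^i\overline{\varphi^j}\otimes\psi_k\rangle\Big|\le\frac1J .\tag{15}$$
Put $(u_n,v_n)=(u_n^J,v_n^J)$ for $n_J\le n<n_{J+1}$, and $u_n=v_n=0$ for $n<n_1$.

If $r=1$, then $h_Q^r|Q|=\lambda(Q)$. If $r>1$, then $h_Q^r|Q|\le\int_Qh^r$ by Jensen's inequality. So (14) shows that the two sequences are bounded in $L^p_{\rm loc}$ and $L^q_{\rm loc}$. By (15), $u_n\rightharpoonup0$. By (13) and (15), relation (1) holds for all triples $(\varphi^i,\varphi^j,\psi_k)$. Lemma 3 extends it to all test functions. ∎

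## 6. Proof of Theorem A

### The upper bound

By the theorem of [AE] quoted above, a subsequence generates some $\nu$. Theorem B and Lemma 2 give
$$|\langle\nu,\Psi\rangle|\le C\int_\Omega\|\Psi(x,\cdot)\|_{C^{\kappa_*}(K)}\,d\lambda(x).$$
Hence $\nu\in\mathcal D'_{0,\kappa_*}$. For $q>p'$, Hölder's inequality gives the $L^{r'}$ bound.

By Lemmas 2 and 3, the integrals in (1) are bounded by $C_{\varphi_1,\varphi_2}\|\psi\|_{C^{\kappa_*}(K)}$, uniformly in $n$. Since $\mathcal E$ is dense in $C^{\kappa_*}(K)$, relation (1) extends to that space. This proves part 1.

### The lower bound

Let $Y_1=C_c^\infty(B)$, where $B$ is an open ball whose closure avoids the origin. For $d\ge2$, let $Y_2\subset\mathcal E$ be the space of symbols homogeneous of degree $0$.

**Lemma 5.** *Suppose $k=\kappa_*-1\ge0$, and let $Y$ be $Y_1$ or $Y_2$. Then $N$ is unbounded on $\{\psi\in Y:\|\psi\|_{C^k(K)}\le1\}$.*

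Oscillating symbols are the classical examples when $k<\sigma$; for homogeneous ones see [BK] and [Sto]. When $k=\sigma$ we need a version of Slavíková's counterexample [Sl] for the norm of $C^k(K)$ and for homogeneous symbols. We obtain it from a complex Riesz product of Salem–Zygmund type.

*Proof.* Choose a real $\Phi\in Y$ whose Hessian is invertible at some point $\xi_0\ne0$. For $Y_1$ this is clearly possible. For $Y_2$, take $\xi_0=(0,\dots,0,1)$ and, near $\xi_0$,
$$\Phi(\xi)=\frac{\xi_1}{\xi_d}+\frac{\xi_1^2+\dots+\xi_{d-1}^2}{2\xi_d^2}.$$
The Hessian determinant at $\xi_0$ is then $-1$.

For smooth $F$ we have $F\circ\Phi-F(0)\in Y$ and $\|F\circ\Phi\|_{C^k(K)}\lesssim\|F\|_{C^k(\mathbb R)}$. It therefore suffices to show that $N(F\circ\Phi)/\|F\|_{C^k}$ is unbounded.

Fix a real, nonzero $\chi\in C_c^\infty$ supported so close to $\xi_0$ that the Hessian is invertible on its support. Put $g_s=(\chi e^{is\Phi})^\vee$. Plancherel's theorem and stationary phase [St2, Ch. VIII] give
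$$\|g_s\|_2=\|\chi\|_2,\qquad\|g_s\|_\infty\le C_0|s|^{-d/2}\qquad(|s|\ge1).\tag{16}$$
Likewise, $\int\chi^2e^{is\Phi}\to0$ as $|s|\to\infty$. By the definition of $\kappa_*$ there are two cases.

*Case 1: $k<\sigma$.* We have $\|g_s\|_2^2\lesssim\|g_s\|_\infty^{2-a}\|g_s\|_{L^{a,\infty}}^a$, so (16) gives $\|g_s\|_{L^{a,\infty}}\gtrsim s^\sigma$ for $s\ge1$. Since $g_s=A_{e^{is\Phi}}\check\chi$, it follows that $N(e^{is\Phi})\gtrsim s^\sigma$. On the other hand, $F(y)=e^{isy}$ has $C^k$ norm $O(s^k)$. Let $s\to\infty$.

*Case 2: $k=\sigma\ge1$ and $q=p'$.* For $M\in\mathbb N$ let
$$\Pi(y)=\prod_{l=1}^M\big(1+iM^{-1/2}\cos(4^ly)\big).$$
Then $|\Pi|\le e^{1/2}$. The sums $\sum\epsilon_l4^l$ with $\epsilon_l\in\{0,\pm1\}$ are distinct. So $\Pi$ has mean $1$, and its coefficient of $e^{i4^ly}$ is $\frac i2M^{-1/2}$.

Let $F_1=\sum_nc_ne^{iny}$ be the trigonometric polynomial of mean zero with $F_1^{(k)}=\Pi-1$. For $\Lambda\ge1$ put $F_\Lambda(y)=\Lambda^{-k}F_1(\Lambda y)$. Then $\|F_\Lambda\|_{C^k}\lesssim1$, uniformly in $M$ and $\Lambda$.

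Put $s_l=4^l\Lambda$ and $G=\sum_{l=1}^Ms_l^kg_{s_l}$. For fixed $M$, as $\Lambda\to\infty$,
$$(A_{F_\Lambda\circ\Phi}\check\chi,G)=\sum_{l=1}^M\sum_n4^{lk}c_n\int\chi^2e^{i\Lambda(n-4^l)\Phi}\longrightarrow\tfrac12\,i^{1-k}M^{1/2}\|\chi\|_2^2.\tag{17}$$

We claim that, uniformly in $\Lambda$,
$$\|G\|_{a'}^{a'}\lesssim M.\tag{18}$$
Put $z_l=s_l^k|g_{s_l}|$ and $w_l=C_0s_l^{-d/a'}$. Since $k-d/2=-d/a'$, (16) gives $z_l\le w_l$. Fix a point where $Z=\sum z_l>0$. The $w_l$ form a geometric progression. So for a small $\eta=\eta(d,a)>0$, the terms with $w_l\le\eta Z$ contribute at most $Z/2$. Apply Cauchy–Schwarz to the other terms and use $a'>2$:
$$\frac{Z^2}4\le\Big(\sum_lw_l^{a'-2}z_l^2\Big)\sum_{w_l>\eta Z}w_l^{2-a'}\lesssim Z^{2-a'}\sum_lw_l^{a'-2}z_l^2 .$$
Thus $|G|^{a'}\lesssim\sum_lw_l^{a'-2}z_l^2$. Each term has integral $Cs_l^{-d+2d/a'+2k}=C$, which proves (18).

In this case $N$ is the operator norm on $L^a$. By (17) and (18), for large $\Lambda$,
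$$N(F_\Lambda\circ\Phi)\gtrsim M^{1/2-1/a'}.$$
The right side tends to infinity with $M$. ∎

By Lemma 5 and the uniform boundedness principle, the functionals $\ell\in X^*$ that are unbounded on $\{\psi\in Y:\|\psi\|_{C^{\kappa_*-1}(K)}\le1\}$ form a residual subset of the Banach space $X^*$. Choose $\ell$ in this set for $Y=Y_1$ and, if $d\ge2$, simultaneously for $Y=Y_2$. Normalise it to have norm $1$.

By Lemma 2, $\ell$ has order at most $\kappa_*$. Hence $\ell$ and the stated restrictions have order exactly $\kappa_*$. By Theorem B with $\lambda=dx$ and $\nu_x=\ell$, some admissible pair generates $dx\otimes\ell$. Testing with $\varphi\otimes\psi$, for one fixed $\varphi\in C_c^\infty(\Omega)$ with $\int\varphi=1$, shows that $dx\otimes\ell\notin\mathcal D'_{l,\kappa_*-1}$ for every $l\le\infty$. This proves part 2. ∎
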